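\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{}[theorem]

\newcommand{\bF}{\mathbb F}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}

\title{Tuza's conjecture and excluded minors in binary geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nomoto and van der Pol conjectured that Tuza's inequality $\tau\le2\nu$, which compares triangle hitting sets with triangle packings, holds for every simple binary matroid without a Fano restriction. They proved it for cographic matroids. We prove their conjecture for matroids with no $M(K_{3,3})$-minor, and for matroids with neither an $F_7$-minor nor an $M(K_6)$-minor. In particular, Tuza's conjecture holds for $K_6$-minor-free graphs. We also show that every bound $\tau\le c\nu$ for graphs extends to simple regular matroids, so the regular case of their conjecture is equivalent to Tuza's conjecture.
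\end{abstract}

\maketitle

\section{Introduction}

For a simple graph $G$, let $\nu(G)$ be the largest number of pairwise edge-disjoint triangles, and let $\tau(G)$ be the least number of edges that together meet all triangles.

\begin{conjecture}[Tuza~\cite{Tuza1981}]\label{conj:tuza}
Every simple graph $G$ satisfies $\tau(G)\le2\nu(G)$.
\end{conjecture}

The conjecture is known for planar graphs~\cite{Tuza1990}, for graphs with no $K_{3,3}$-minor~\cite{Krivelevich}, for graphs of treewidth at most~6~\cite{BFG}, and for graphs of maximum average degree less than~7~\cite{Puleo}, among others. The last class includes all $K_5$-minor-free graphs. For general graphs, Haxell~\cite{Haxell} obtained the constant $66/23$. It was recently lowered by Yi~\cite{Yi} and Wang~\cite{Wang}, and then to $8/3$ by Vuong~\cite{Vuong}.

Both parameters make sense for a matroid, whose triangles are its three-element circuits. The Fano plane $F_7$ has $\tau=3$ and $\nu=1$. Nomoto and van der Pol proposed that it is the only obstruction among simple binary matroids.

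\begin{conjecture}[\cite{NvdP}]\label{conj:geom}
If a simple binary matroid $M$ has no Fano restriction, then $\tau(M)\le2\nu(M)$.
\end{conjecture}

They observed that Haxell's bound remains valid in this setting, and they settled the cographic case.

\begin{theorem}[\cite{NvdP}]\label{thm:cographic}
Every cographic matroid $M$, simple or not, satisfies $\tau(M)\le2\nu(M)$.
\end{theorem}

Cographic matroids have none of $F_7$, $F_7^*$, $M(K_5)$ and $M(K_{3,3})$ as a minor. We show that much less needs to be excluded.

\begin{theorem}\label{thm:main}
Let $M$ be a simple binary matroid with no Fano restriction. Then $\tau(M)\le2\nu(M)$ in each of the following cases:
\begin{enumerate}
\item[(i)] $M$ has no $M(K_{3,3})$-minor;
\item[(ii)] $M$ has no $F_7$-minor and no $M(K_6)$-minor.
\end{enumerate}
\end{theorem}

The constant is attained by $M(K_4)$. Part~(i) is the full conjecture for binary matroids with no $M(K_{3,3})$-minor, and it contains Krivelevich's theorem~\cite{Krivelevich}. Part~(ii) combines the next two theorems.

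\begin{theorem}\label{thm:transfer}
Let $c\ge2$ be real, and let $M$ be a simple binary matroid with no $F_7$-minor. If $\tau(N)\le c\nu(N)$ for every graphic restriction $N$ of $M$, then $\tau(M)\le c\nu(M)$.
\end{theorem}

\begin{theorem}\label{thm:k6}
Every simple graph $G$ with no $K_6$-minor satisfies $\tau(G)\le2\nu(G)$.
\end{theorem}

Theorem~\ref{thm:k6} covers all apex graphs and all linklessly embeddable graphs. These can have unbounded treewidth and average degree arbitrarily close to~8.

Graphic matroids are regular, and regular matroids have no $F_7$-minor. Theorem~\ref{thm:transfer} therefore has the following consequence. Its last assertion uses the bound for graphs from the preprint~\cite{Vuong}, on which nothing else here depends.

\begin{corollary}\label{cor:regular}
The supremum of $\tau/\nu$ is the same over simple graphs, over simple regular matroids, and over simple binary matroids with no $F_7$-minor. In particular, Conjecture~\ref{conj:geom} for either of the last two classes is equivalent to Conjecture~\ref{conj:tuza}, and both classes satisfy $\tau\le\frac83\nu$.
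\end{corollary}

Conjecture~\ref{conj:geom} itself remains open. By the corollary, removing the hypothesis on $M(K_6)$ from Theorem~\ref{thm:main}(ii) is exactly the problem of proving Tuza's conjecture.

Finally, we extend Theorem~\ref{thm:cographic} with parallel elements allowed.

\begin{theorem}\label{thm:weighted}
Every binary matroid $M$, simple or not, with no $F_7$-minor and no $M(K_5)$-minor satisfies $\tau(M)\le2\nu(M)$.
\end{theorem}

The main new tool is Lemma~\ref{lem:glue}, which says that a minimal simple counterexample cannot be split along a line of the ambient geometry. This makes structure theorems for internally 4-connected matroids applicable.

\section{Preliminaries and notation}

\subsection{Simple binary matroids}

We view a simple binary matroid $M$ of rank $r$ as a spanning set $E$ of nonzero vectors in $\bF_2^r$, that is, of points of a binary projective geometry. Its triangles are the lines contained in $E$, so two triangles share at most one element. A \emph{packing} is a family of disjoint triangles, and a \emph{hitting set} is a subset of $E$ that meets every triangle. For $X\subseteq E$, we abbreviate $\nu(M|X)$ and $\tau(M|X)$ to $\nu(X)$ and $\tau(X)$.

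Let $(E_1,E_2)$ be a partition of $E$. Its \emph{order} is $\lambda=r(E_1)+r(E_2)-r(E)$, and its \emph{guts} is the set $Y$ of the $2^\lambda-1$ points of the geometry that are spanned by both $E_1$ and $E_2$. Two elements of a triangle lie on the same side and span the third. Hence
\begin{equation}\label{eq:guts}
\text{every triangle of $M$ is contained in $E_1\cup Y$ or in $E_2\cup Y$.}
\end{equation}
Call the partition a \emph{split} if $\lambda\le2$ and $|E_1|,|E_2|\ge2^\lambda$. The matroid is \emph{internally 4-connected} precisely when it has no split.

\subsection{Structure theorems}

\begin{theorem}[Seymour~\cite{Seymour}]\label{thm:seymour}
Let $M$ be a simple binary matroid.
\begin{enumerate}
\item[(i)] If $M$ is internally 4-connected and has no $F_7$-minor, then it is graphic, cographic, or isomorphic to $R_{10}$ or $F_7^*$.
\item[(ii)] If $(E_1,E_2)$ is a split of $M$ of least order, with guts $Y$, then the matroid on $E_1\cup Y$ is isomorphic to a minor of $M$.
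\end{enumerate}
\end{theorem}

Part~(ii) is the fact that the parts of a 1-sum, a 2-sum, or a 3-connected 3-sum are minors of the sum; see \cite[(2.6), (2.9), (4.1)]{Seymour}. Neither $R_{10}$ nor $F_7^*$ has a triangle.

Let $e_1,\dots,e_r$ be the standard basis of $\bF_2^r$, where $r\ge3$. The \emph{triangular M\"obius matroid} $\Delta_r$ has $3r-2$ elements: these basis vectors, the vectors $a_i=e_i+e_r$ for $i\le r-1$, the vectors $b_i=e_i+e_{i+1}$ for $i\le r-2$, and $b_{r-1}=e_1+e_{r-1}+e_r$.

\begin{theorem}[Mayhew, Royle and Whittle {\cite[Theorem~1.1 and Appendix~B]{MRW}}]\label{thm:mrw}
An internally 4-connected binary matroid with no $M(K_{3,3})$-minor is cographic, a triangular M\"obius matroid, a triadic M\"obius matroid, or one of 18 sporadic matroids.
\end{theorem}

About the last two families we need only the following data from~\cite{MRW}. A triadic M\"obius matroid of rank $r$ has $2r-1$ elements. The only sporadic matroids with more than 15 elements are $M_{9,18}$, of rank 9 and size 18, and $M_{11,21}$, of rank 11 and size 21.

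We use two consequences of Wagner's theorem~\cite{Wagner}.
\begin{enumerate}
\item[(W1)] A $K_5$-minor-free graph on seven vertices is a spanning subgraph of a graph built from copies of $K_4$ and 4-connected planar triangulations by pasting along triangles.
\item[(W2)] An internally 4-connected graphic matroid with no $M(K_5)$-minor is cographic, or is the cycle matroid of $K_{3,3}$ or of the Wagner graph $V_8$. The last two have no triangles.
\end{enumerate}
We also use Mader's theorem~\cite{Mader1968} that a simple $K_6$-minor-free graph on $n\ge4$ vertices has at most $4n-10$ edges.

\section{Regular matroids}

\subsection{Critical matroids}

Fix $c\ge2$. A simple binary matroid $M$ is \emph{$c$-critical} if $\tau(M)>c\nu(M)$, while $\tau(X)\le c\nu(X)$ for every proper subset $X$ of $E$. Every simple binary matroid with $\tau>c\nu$ has a $c$-critical restriction.

\begin{lemma}\label{lem:reduce}
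Let $M$ be $c$-critical, and let $U\subseteq E$ be nonempty. If $X\subseteq E$ meets every triangle that meets $U$, then $|X|>c\nu(U)$. In particular, every element lies in at least two triangles.
\end{lemma}

\begin{proof}
If $|X|\le c\nu(U)$, then
\[
\tau(M)\le|X|+\tau(E-U)\le c\nu(U)+c\nu(E-U)\le c\nu(M),
\]
a contradiction. If $e$ lies in no triangle, take $U=\{e\}$ and $X=\emptyset$. If $e$ lies in just one triangle $T$, take $U=T$ and $X=T-\{e\}$.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $M$ be $c$-critical. Let $(A,Z,B)$ be a partition of $E$ in which $A$ and $B$ are nonempty, and $Z$ is a triangle or has at most two elements. Then some triangle meets both $A$ and $B$.
\end{lemma}

\begin{proof}
Suppose not, and put $k=\nu(A)$. For $S\subseteq Z$, let $h(S)$ be the least size of a subset of $A$ that meets every triangle contained in $A\cup S$, other than $Z$. Thus $h(\emptyset)=\tau(A)\le ck$. Call $S$ \emph{idle} if $\nu(A\cup S)=k$. Subsets of idle sets are idle.

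Apply Lemma~\ref{lem:reduce} with $U=A\cup S$, and with $X$ consisting of $S$ and a set that attains $h(Z-S)$. This gives
\begin{equation}\label{eq:busy}
|S|+h(Z-S)>c\nu(A\cup S)\ge c(k+1)\qquad\text{whenever $S$ is not idle.}
\end{equation}

\begin{claim}\label{cl:tight}
$Z$ is a triangle, $\nu(A\cup Z)=k+1$, and $\tau(A)>ck-1$.
\end{claim}
\begin{proof}[Proof of claim]
If $Z$ were idle, then $A\cup Z$ would have a hitting set of size at most $ck$, contrary to Lemma~\ref{lem:reduce} with $U=A$. So \eqref{eq:busy} gives
\[
|Z|+\tau(A)>c\nu(A\cup Z)\ge c(k+1).
\]
All three assertions follow, since $\tau(A)\le ck$, $|Z|\le3$ and $c\ge2$.
\end{proof}

\begin{claim}\label{cl:idle}
If $S$ is idle, then $h(S)=\tau(A)$.
\end{claim}
\begin{proof}[Proof of claim]
We have $\tau(A\cup S)\le ck<\tau(A)+1$, so $\tau(A\cup S)=\tau(A)$. A minimum hitting set of $A\cup S$ has at least $\tau(A)$ elements in $A$, and hence lies in $A$.
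\end{proof}

\begin{claim}\label{cl:pairs}
Every two-element subset of $Z$ is idle.
\end{claim}
\begin{proof}[Proof of claim]
Let $R$ be a minimum hitting set of $A\cup Z$, and put $S=R\cap Z$. This set is nonempty because $Z$ is a triangle. Since $|S|+h(Z-S)\le|R|\le c(k+1)$, it is idle by~\eqref{eq:busy}. So some singleton is idle.

If $\{z\}$ is idle, then $2+h(\{z\})=2+\tau(A)\le c(k+1)$ by Claim~\ref{cl:idle}, so $Z-\{z\}$ is idle by~\eqref{eq:busy}. The other two singletons are then idle as well, and the same argument applies to them.
\end{proof}

A minimum hitting set of $B\cup Z$ contains some $z\in Z$. By Claims~\ref{cl:idle} and~\ref{cl:pairs}, it extends to a hitting set of $M$ by adding $h(Z-\{z\})=\tau(A)$ elements. Hence $\tau(M)\le c\nu(B\cup Z)+c\nu(A)\le c\nu(M)$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:ifc}
Every $c$-critical matroid is internally 4-connected.
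\end{corollary}

\begin{proof}
Suppose that $(E_1,E_2)$ is a split with guts $Y$. The sets $A=E_1-Y$ and $B=E_2-Y$ are nonempty, and $Z=Y\cap E$ is a triangle or has at most two elements. Now \eqref{eq:guts} contradicts Lemma~\ref{lem:glue}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:transfer}}

If $\tau(M)>c\nu(M)$, let $N$ be a $c$-critical restriction of $M$. It has a triangle, and it is internally 4-connected by Corollary~\ref{cor:ifc}. By Theorem~\ref{thm:seymour}(i), it is graphic or cographic. The first possibility contradicts the hypothesis, and the second contradicts Theorem~\ref{thm:cographic}. \qed

\section{Matroids with no $M(K_{3,3})$-minor}

\subsection{The size of a critical matroid}

The first lemma gives a proof by hand of the computer check in~\cite{NvdP}, which covered matroids on at most 14 elements.

\begin{lemma}\label{lem:small}
A 2-critical matroid $M$ with no Fano restriction has at least 16 elements.
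\end{lemma}

\begin{proof}
Call an $M(K_4)$-restriction of $M$ a \emph{quad}. A quad is a plane with one point removed, and that point is not in $E$. It has four triangles, which pairwise meet, and each of its elements lies in two of them. It follows that two triangles lie in at most one common quad. It also follows that a triangle outside a quad contains at most one of its elements, and so is disjoint from at least two of its triangles.

Suppose that $\nu(X)=1$ and $\tau(X)\ge2$. Then $X$ contains two triangles meeting in a point, and a third avoiding that point. Their union is a quad, and by the last observation $X$ contains no triangle outside this quad. Thus $\tau(X)=2$. In particular, $\nu(M)\ge2$.

\begin{claim}
$\nu(M)\ge3$.
\end{claim}
\begin{proof}[Proof of claim]
Suppose that $\nu(M)=2$, so that $\tau(M)\ge5$. For every triangle $T$ we have $\tau(E-T)\ge2$ and $\nu(E-T)=1$. So the triangles disjoint from $T$ are exactly those of a quad $K(T)$.

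Fix $T$. Let $S_1,\dots,S_4$ be the triangles of $K=K(T)$, and put $K_i=K(S_i)$. Each $K_i$ contains $T$, and every triangle outside $K$ lies in $K_i$ for at least two indices~$i$. Take a triangle $R\ne T$ of $K_1$. It is disjoint from $S_1$, so it is not a triangle of $K$. Hence it lies in some $K_j$ with $j\ne1$, and $K_1=K_j$.

Now $K_1$ avoids $S_1\cup S_j$, so it has at most one element in $K$. Two of its triangles therefore avoid $K$, and these lie in every $K_i$. So all the $K_i$ coincide. Every triangle of $M$ then lies in $K$ or $K_1$, which gives $\tau(M)\le4$.
\end{proof}

Thus $\tau(M)\ge7$. Suppose that $n=|E|\le15$. For a linear functional $f$ on $\bF_2^r$, put $s(f)=\sum_{e\in E}(-1)^{f(e)}$. The set $E\cap\ker f$ is a hitting set, so $s(f)\ge14-n\ge-1$. Over all $f$, the averages of $s$ and $s^2$ are $0$ and $n$. Hence the nonnegative function $(s+1)(n-s)$ has average zero, and so $s(f)=-1$ for all $f\ne0$. As $s$ has average zero, $n=2^r-1$. So $M$ is a projective geometry of rank at least three, and it contains a Fano plane.
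\end{proof}

The count in the next proof is of the kind used to bound the rate of locally recoverable codes~\cite{PLK}.

\begin{lemma}\label{lem:rank}
A 2-critical matroid of rank $r$ has more than $2r$ elements.
\end{lemma}

\begin{proof}
Put $n=|E|$ and suppose that $n\le2r$. Identify triangles with their incidence vectors in $\bF_2^E$, and let $\cB$ be a maximal linearly independent set of triangles. These vectors lie in the cycle space, so $\rho=|\cB|\le n-r\le n/2$. Every element lies in a member of $\cB$. Call it \emph{private} if it lies in only one.

No member of $\cB$ has two private elements $x$ and $y$. Otherwise every triangle through $x$, being a sum of members of $\cB$, would contain $y$, and $x$ would lie in only one triangle. Counting incidences gives $3\rho\ge2n-\rho$. Equality must hold, so each member of $\cB$ has exactly one private element, and each other element lies in exactly two members.

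There is a triangle outside $\cB$, since a private element lies in two triangles. Any such triangle is a sum of $j\ge2$ members and contains their $j$ private elements. A sum of two triangles has even size, so $j=3$, and the triangle consists of private elements. Hence the non-private elements lie in no triangle outside $\cB$. Moreover, the three members in such a sum have the form
\[
\{x_1,y_2,y_3\},\qquad\{x_2,y_1,y_3\},\qquad\{x_3,y_1,y_2\},
\]
where the $y_i$ are non-private. Now $U=\{x_1,y_2,y_3\}$ and $X=\{x_1,y_1\}$ contradict Lemma~\ref{lem:reduce}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(i)}

We may suppose that $M$ is 2-critical. It is then internally 4-connected, so Theorem~\ref{thm:mrw} applies. Theorem~\ref{thm:cographic} excludes the cographic case. Lemmas~\ref{lem:small} and~\ref{lem:rank} exclude the triadic M\"obius matroids and the sporadic matroids. So $M=\Delta_r$, and $r\ge6$ by Lemma~\ref{lem:small}.

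Modulo $e_r$, the vectors $b_i$ represent the edges of a cycle of length $r-1\ge5$. It follows that, for $i\in\{1,2\}$, the only triangles through $b_i$ are $\{e_i,e_{i+1},b_i\}$ and $\{a_i,a_{i+1},b_i\}$. Let $X=\{e_1,e_2,a_2,a_3\}$ and $U=X\cup\{b_1,b_2\}$. Then $X$ meets every triangle that meets $U$. But $U$ is the union of the disjoint triangles $\{e_1,e_2,b_1\}$ and $\{a_2,a_3,b_2\}$, which contradicts Lemma~\ref{lem:reduce}. \qed

\section{Graphs with no $K_6$-minor}

\subsection{Links}

The \emph{link} of a vertex $v$ of $G$ is the graph $G[N(v)]$. A \emph{reduction} of a graph $L$ is a triple $(J,Q,\cT)$ such that
\begin{itemize}
\item $J$ is a nonempty matching of $L$, and $Q\subseteq V(L)$;
\item $\cT$ is a set of triangles of $L$, edge-disjoint from each other and from $J$;
\item every edge of $L-Q$ lies in $J$ or in a member of $\cT$; and
\item $|Q|+|\cT|\le|J|$.
\end{itemize}
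We take $\cT$ to be empty unless it is specified. Reductions with $\cT=\emptyset$ are those of Puleo's weak K\H{o}nig--Egerv\'ary graphs~\cite{Puleo}. The cases of Lemma~\ref{lem:seven} with at most six vertices are also essentially contained in~\cite{Puleo}.

\begin{lemma}\label{lem:link}
If $M(G)$ is 2-critical, then no link in $G$ has a reduction.
\end{lemma}

\begin{proof}
Let $(J,Q,\cT)$ be a reduction of the link of $v$. Let $D$ consist of $J$ and the edges of the members of $\cT$. Let $U$ be $D$ together with all edges at $v$, and let $X=D\cup\{vq:q\in Q\}$. Then $X$ meets every triangle that meets $U$, and
\[
|X|=|J|+3|\cT|+|Q|\le2(|J|+|\cT|)\le2\nu(U).
\]
This contradicts Lemma~\ref{lem:reduce}.
\end{proof}

\begin{lemma}\label{lem:seven}
Let $L$ be a graph on $n$ vertices, where $1\le n\le7$, with minimum degree at least two and no reduction. Then $n\ge5$. Moreover, every set $W$ of five vertices contains a vertex $w$ such that joining $w$ to the rest of $W$ yields a graph with a $K_5$-minor.
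\end{lemma}

\begin{proof}
Let $F$ be the complement of $L$. Adjacency refers to $L$ unless $F$ is named. For the second assertion it suffices to find $x,y\in W$ such that $L+xy$ has a $K_5$-minor.

If $n=3$, take one edge for $J$ and the opposite vertex for $Q$. If $n=4$, take a perfect matching for $J$ and the ends of one of its edges for $Q$. So $n\ge5$.

\smallskip
\emph{Five vertices.} Suppose that $x$ has two non-neighbours $y,z$. Then $x$ is adjacent to the other two vertices $p,q$. There is a reduction with $Q=\{p,q\}$: take $J=\{xp,yz\}$ if $yz$ is an edge, and $J=\{xp,yq\}$ otherwise. So $F$ is a matching. If it has two edges, then $L$ is a wheel with hub $h$ and rim $1234$, and $(\{23,14\},\emptyset,\{h12,h34\})$ is a reduction. Thus $F$ has at most one edge, as required.

\begin{claim}\label{cl:indep}
If $n\in\{6,7\}$, then $L$ has no independent set of size $n-3$.
\end{claim}
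\begin{proof}[Proof of claim]
Let $I$ be such a set, and let $Q$ consist of the other three vertices. If each vertex of $Q$ has a neighbour in $I$, choose three vertices of $I$ that together dominate $Q$. Each has at least two neighbours, so Hall's theorem matches them into $Q$. This gives a reduction. Otherwise two vertices of $Q$ cover all edges and are adjacent to all of $I$, and any matching of size two completes a reduction.
\end{proof}

\emph{Six vertices.} Suppose that $x$ has two non-neighbours $y,z$. By Claim~\ref{cl:indep}, $yz$ is an edge. Name the other vertices $p,q,r$ so that $xp$ and $xq$ are edges. The set $\{x,p,q,r\}$ has no perfect matching, since otherwise adding $yz$ gives a reduction with $Q=\{p,q,r\}$. Hence $r$ is adjacent to neither $p$ nor $q$. Then $pq$ is an edge by Claim~\ref{cl:indep}, so $rx$ is not, and $r$ is adjacent to $y$ and $z$.

If no edge joins $\{p,q\}$ to $\{y,z\}$, take $J=\{xp,yz\}$ and $Q=\{q,r\}$. Otherwise we may assume that $py$ is an edge, and take $J=\{py,qx,rz\}$ and $Q=\{p,q,y\}$. Both are reductions.

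So $F$ is a matching, and $L$ contains $K_{2,2,2}$. The set $W$ contains one of its three parts, and adding an edge to $K_{2,2,2}$ creates a $K_5$-minor.

\smallskip
\emph{Seven vertices.} We may assume that $L$ has no $K_5$-minor.

\begin{claim}\label{cl:c4}
$F$ has no 4-cycle.
\end{claim}
\begin{proof}[Proof of claim]
Every four vertices span at least two edges of $L$. Indeed, they span at least one by Claim~\ref{cl:indep}. If they span just one, the two isolated vertices among them can be matched into the set $Q$ of the other three vertices, which gives a reduction. Similarly,
\begin{equation}\label{eq:two}
\parbox{0.8\textwidth}{if four vertices span two disjoint edges and no others, then the remaining three vertices are independent.}
\end{equation}

Suppose that $F$ has a 4-cycle. Its vertices span exactly two disjoint edges $ab,cd$ of $L$, and the other vertices $p,q,r$ are independent. Each of $a,b,c,d$ \emph{misses} (is not adjacent to) at most one of $p,q,r$, since it spans at least two edges with them.

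Two non-adjacent vertices among $a,b,c,d$ cannot miss different vertices. For suppose that $a$ misses $p$ and $c$ misses $q$. By~\eqref{eq:two} applied to $\{a,c,p,q\}$, both $b$ and $d$ miss $r$. By~\eqref{eq:two} applied to $\{a,d,p,r\}$, the vertex $b$ also misses $q$, which is impossible.

If two of $p,q,r$ are missed, we may therefore assume that $a$ misses $p$, that $b$ misses $q$, and that $c,d$ miss nothing. Then $\{a,q\},\{b,p\},c,d,r$ are the branch sets of a $K_5$-minor. So we may assume that $p$ and $q$ are adjacent to all of $a,b,c,d$. Up to symmetry, three cases remain.
\begin{itemize}
\item If $r$ is adjacent to $a,b,c$, then $a,b,q,\{p,d\},\{r,c\}$ give a $K_5$-minor.
\item If $N(r)=\{a,b\}$, then $(\{ap,bq,cd\},\{p,q\},\{abr\})$ is a reduction.
\item If $N(r)=\{a,c\}$, then $(\{ap,bq,cr\},\{a,p\},\{cdq\})$ is a reduction.\qedhere
\end{itemize}
\end{proof}

The \emph{spider} has edges $xs_i$ and $s_it_i$ for $i=1,2,3$. The \emph{net} consists of a triangle $x_1x_2x_3$ and three pendant edges $x_iy_i$.

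\begin{claim}
$F$ contains a spider, a net, or a 5-cycle and an edge disjoint from it.
\end{claim}
\begin{proof}[Proof of claim]
Let $P\supseteq L$ be given by (W1). The only 4-connected planar triangulations on at most seven vertices are the octahedron and the pentagonal bipyramid. The complement of the bipyramid is a 5-cycle and a disjoint edge. The complement of an octahedron with $K_4$ pasted on a face is a spider.

Otherwise $P$ is made of four copies of $K_4$, pasted in a tree pattern. By Claim~\ref{cl:c4}, no triangle separates two vertices from the other two. So the tree is a star, whose leaves are pasted on distinct triangles of the central $K_4$. The complement of $P$ then contains a net.
\end{proof}

We treat the three possibilities in turn, using Claim~\ref{cl:c4} freely. Note that $W$ contains at least one of any three disjoint pairs of vertices.

\smallskip
\emph{Case 1: $F$ contains a cycle $12345$ and a disjoint edge $yz$.} The cycle has no chord in $F$, so $13,35,52,24,41$ are edges of $L$. The $F$-neighbours of $y$ on the cycle are pairwise consecutive, and the same holds for $z$. No $F$-neighbour of $y$ on the cycle is consecutive to one of $z$.

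If $y1,y2\in E(F)$, then $(\{13,25,y4\},\{z,4\},\{y35\})$ is a reduction. By symmetry, each of $y,z$ thus has at most one $F$-neighbour on the cycle. If $y1,z3\in E(F)$, then $(\{13,y4,z5\},\{2\},\{y35,z14\})$ is a reduction.

We may therefore assume that $y$ and $z$ are both adjacent in $L$ to $2,3,4,5$. The set $W$ contains one of the pairs $yz$, $23$, $45$. The graph $L+yz$ has a $K_5$-minor with branch sets $y,z,3,5,\{1,2,4\}$. The graph $L+23$ has one with branch sets $2,3,5,z,\{y,4\}$, and $L+45$ is symmetric.

\smallskip
\emph{Case 2: $F$ contains a spider, and Case 1 does not apply.} Then $F$ has no edge $t_it_j$, and no edge $s_it_j$ with $i\ne j$. It has at most one edge $s_is_j$. If it has none, then $L-x=K_{2,2,2}$, and we finish as for six vertices.

So assume that $s_1s_2\in E(F)$. Then $xt_1,xt_2\in E(L)$. If $xt_3\in E(F)$, then
\[
(\{xt_2,s_2t_3,s_3t_1\},\{s_3,t_1\},\{s_1t_2t_3\})
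\]
is a reduction. Hence $xt_3\in E(L)$. The set $W$ contains one of the pairs $xs_3$, $s_1t_1$, $s_2t_2$. The graph $L+xs_3$ has a $K_5$-minor with branch sets $t_1,t_2,t_3,x,\{s_1,s_3\}$. The graph $L+s_1t_1$ has one with branch sets $t_1,t_2,t_3,s_1,\{s_2,s_3\}$, and $L+s_2t_2$ is symmetric.

\smallskip
\emph{Case 3: $F$ contains a net but no spider.} The net is induced in $F$. The seventh vertex $z$ has no $F$-neighbour $y_i$, as that would create a spider. It has at most one $F$-neighbour among the $x_i$, so we may assume that $zx_2,zx_3\in E(L)$. The set $\{y_1,y_2,y_3,z\}$ is a clique of $L$, and adding $x_2y_2$ or $x_3y_3$ creates a $K_5$. If $W$ contains neither of these pairs, then it contains $x_1$, $y_1$ and $z$. In that case $w=x_1$ is as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:k6}}

Suppose that the theorem fails. Passing to a subgraph, we obtain a $K_6$-minor-free graph $G$, without isolated vertices, such that $M(G)$ is 2-critical. By Lemmas~\ref{lem:reduce} and~\ref{lem:link}, every link has minimum degree at least two and has no reduction. So $G$ has minimum degree at least five by Lemma~\ref{lem:seven}, and in particular $G$ is not complete. Also $G$ is 4-connected: otherwise Lemma~\ref{lem:glue} fails when $Z$ is the set of edges spanned by a separating set of at most three vertices.

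Let $v$ have degree at most seven, and let $C$ be the vertex set of a component of $G-N[v]$. Let $D$ be the set of vertices of $N(v)$ that are adjacent to all other vertices of $N(v)$. Then
\begin{equation}\label{eq:four}
|N(C)\cup D|\le4.
\end{equation}
For otherwise, choose five of these vertices as $W$, and take $w$ from Lemma~\ref{lem:seven}. Either $w\in D$, or we may contract $C$ into $w$. In both cases $w$ becomes adjacent to the rest of $W$. The resulting $K_5$-minor on $N(v)$, together with $v$, gives a $K_6$-minor.

A vertex of minimum degree has degree at most seven by Mader's bound, and it has a non-neighbour. So \eqref{eq:four} shows that $G$ is not 5-connected. Call a nonempty set $A$ of vertices a \emph{fragment} if $|N(A)|=4$ and $A\cup N(A)\ne V(G)$. Choose a smallest fragment $A$, and put $S=N(A)$ and $B=V(G)-(A\cup S)$. Then $G[A]$ is connected, and $|A|\ge2$ because the minimum degree is at least five.

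We first find a vertex of degree at most seven in $A$. Suppose that there is none, and put $H=G[A\cup S]$. Each $s\in S$ has an edge to $A$. This edge lies in two triangles of $H$, so $d_H(s)\ge3$. If $d_H(s)\ge4$ for all $s\in S$, then $|E(H)|\ge4|A|+8$, whereas Mader's bound is $4|A|+6$. If $d_H(s)=3$ for some $s\in S$, then $|E(H-s)|\ge4|A|+3$, whereas Mader's bound is $4|A|+2$. Both are impossible.

Let $v$ have least degree among the vertices of $A$, so that $d(v)\le7$. Suppose that some $x\in A\cap N(v)$ has a neighbour in a component $C$ of $G-N[v]$. By~\eqref{eq:four} and 4-connectivity, $C$ is a fragment. We now use the standard argument for smallest fragments, due to Mader~\cite{Mader1971}. Put $T=N(C)$. The set $A-(C\cup T)$ contains $v$ but not $x$, so it has at least five neighbours by the choice of $A$. These lie in $(S-C)\cup(A\cap T)$, and therefore
\[
|A\cap T|>|S\cap C|.
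\]
The neighbours of $B\cap C$ lie in $(S\cap C)\cup(T-A)$, which has at most three vertices and avoids $v$. By 4-connectivity, $B\cap C=\emptyset$. Hence
\[
|C|=|A\cap C|+|S\cap C|<|A\cap C|+|A\cap T|\le|A|,
\]
contrary to the choice of $A$.

So there is no such $x$. As $G[A]$ is connected, every $x\in A$ satisfies $N[x]\subseteq N[v]$, and equality holds by the choice of $v$. Thus $N[v]=A\cup S$, and the nonempty set $A-\{v\}$ is contained in $D$. Any component $C$ of $G[B]$ has $N(C)=S$. This contradicts~\eqref{eq:four}. \qed

\medskip
Theorem~\ref{thm:main}(ii) follows from Theorems~\ref{thm:transfer} and~\ref{thm:k6}, since each graphic restriction of a simple matroid with no $M(K_6)$-minor is the cycle matroid of a simple $K_6$-minor-free graph.

\section{Weighted matroids}

As in~\cite{NvdP}, we encode parallel classes by weights. Let $M$ be simple, and let $w\colon E\to\bZ_{\ge0}$. Write $\tau_w$ for the least weight of a hitting set. Write $\nu_w$ for the largest size of a multiset of triangles that uses each element $e$ at most $w(e)$ times. Theorem~\ref{thm:weighted} asserts that $\tau_w\le2\nu_w$ when $M$ has no $F_7$-minor and no $M(K_5)$-minor.

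\subsection{Crowns}

Our proof of Lemma~\ref{lem:glue} does not cover weights, so we use the crowns of~\cite{Tuza1990,NvdP} instead. A \emph{crown} consists of distinct elements $e_1,\dots,e_k,f_1,\dots,f_k$, where $k\ge3$ and indices are read modulo $k$, such that each $T_i=\{e_i,f_i,e_{i+1}\}$ is a triangle and $e_i$ lies in no triangle other than $T_{i-1}$ and $T_i$. We call the $e_i$ its \emph{hinges}.

The next lemma refines, for binary matroids, a result of Albar, Gon\c{c}alves and Ram\'irez Alfons\'in~\cite{AGR}, which yields an element in at most two triangles.

\begin{lemma}\label{lem:crown}
Let $M$ be a simple binary matroid with no $F_7$-minor and no $M(K_5)$-minor. Let $Z\subsetneq E$ be empty, a single element, or a triangle. If every element outside $Z$ lies in at least two triangles, then $M$ has a crown with no hinge in $Z$.
\end{lemma}

\begin{proof}
We use induction on $|E|$. Suppose first that $M$ has a split, and choose one, $(E_1,E_2)$, of least order. Let $Y$ be its guts. We may assume that $E_2$ spans $Z$, so that $E_1-Y$ avoids $Z$. The matroid $M_1$ on $E_1\cup Y$ is smaller than $M$, and it is isomorphic to a minor of $M$ by Theorem~\ref{thm:seymour}(ii).

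By~\eqref{eq:guts}, each triangle of $M$ that meets the nonempty set $E_1-Y$ is a triangle of $M_1$. By induction, $M_1$ has a crown with all hinges in $E_1-Y$. Each hinge lies in exactly two triangles of $M_1$ and in at least two triangles of $M$. These are the same triangles, so we have a crown of $M$.

Now let $M$ be internally 4-connected. It has a triangle, so it is cographic by Theorem~\ref{thm:seymour}(i) and (W2). Since $|E|\ge5$, we can write $M=M^*(G)$ with $G$ simple and 3-connected. Every triangle of $M$ is the set of edges at a vertex of $G$. Indeed, if a 3-edge cut had at least two vertices on each side, then each side would span at least three edges. The edges of one side, with one edge of the cut, would then form one part of a split.

Choose a vertex $z$ incident with every edge of $Z$, and a shortest cycle of the 2-connected graph $G-z$. Each edge of this cycle lies in two triangles of $M$, so both its ends have degree three. The cycle has no chord. Hence the edges incident with its vertices form a crown whose hinges are the edges of the cycle.
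\end{proof}

\subsection{Proof of Theorem~\ref{thm:weighted}}

Choose a weighted counterexample $(M,w)$ with $|E|+w(E)$ as small as possible. By Lemma~\ref{lem:crown} with $Z=\emptyset$, it suffices to show that every element lies in at least two triangles and that there is no crown. These reductions are those of~\cite{Chapuy,NvdP}, and we include them for completeness.

Every element has positive weight and lies in a triangle, since otherwise it could be deleted. Moreover, there is no weight function $w'\le w$ and integer $q\ge1$ such that $\nu_{w'}+q\le\nu_w$ and $(w-w')(R)\le2q$ for every inclusion-minimal hitting set $R$. For then $\tau_w\le\tau_{w'}+2q\le2\nu_{w'}+2q\le2\nu_w$.

Suppose that $e$ lies in exactly $q\in\{1,2\}$ triangles and that $w(e)\ge q$. Obtain $w'$ by subtracting the incidence vectors of these triangles from $w$. If a minimal hitting set $R$ contains $e$, then one of these triangles contains no other element of $R$. So $(w-w')(R)\le2q$ whether or not $e\in R$, a contradiction. Thus every element lies in at least two triangles, and the hinges of any crown have weight one.

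Finally, consider a crown with $k\in\{2q,2q+1\}$. Obtain $w'$ by subtracting one on the set
\[
X=\{e_i: 1\le i\le k,\ i\text{ odd}\}\cup\{f_1,f_3,\dots,f_{2q-1}\}.
\]
Each $T_i$ contains a hinge of $w'$-weight zero, so a $w'$-packing uses no hinge. It therefore extends to a $w$-packing by adding $T_1,T_3,\dots,T_{2q-1}$. If $k$ is even, then $|X|=2q$. If $k$ is odd, then $|X|=2q+1$, but no minimal hitting set contains all of $e_1$, $f_1$ and $e_k$. In both cases $(w-w')(R)\le2q$ for every minimal hitting set $R$, a contradiction. \qed

\begin{thebibliography}{99}

\bibitem{AGR} B.~Albar, D.~Gon\c{c}alves, and J.~L. Ram\'irez Alfons\'in, \emph{Detecting minors in matroids through triangles}, arXiv:1412.4982.

\bibitem{BFG} F.~Botler, C.~G. Fernandes, and J.~Guti\'errez, \emph{On Tuza's conjecture for triangulations and graphs with small treewidth}, Discrete Math. \textbf{344} (2021), 112281.

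\bibitem{Chapuy} G.~Chapuy, M.~DeVos, J.~McDonald, B.~Mohar, and D.~Scheide, \emph{Packing triangles in weighted graphs}, SIAM J. Discrete Math. \textbf{28} (2014), 226--239.

\bibitem{Haxell} P.~E. Haxell, \emph{Packing and covering triangles in graphs}, Discrete Math. \textbf{195} (1999), 251--254.

\bibitem{Krivelevich} M.~Krivelevich, \emph{On a conjecture of Tuza about packing and covering of triangles}, Discrete Math. \textbf{142} (1995), 281--286.

\bibitem{Mader1968} W.~Mader, \emph{Homomorphies\"atze f\"ur Graphen}, Math. Ann. \textbf{178} (1968), 154--168.

\bibitem{Mader1971} W.~Mader, \emph{Eine Eigenschaft der Atome endlicher Graphen}, Arch. Math. \textbf{22} (1971), 333--336.

\bibitem{MRW} D.~Mayhew, G.~Royle, and G.~Whittle, \emph{The internally 4-connected binary matroids with no $M(K_{3,3})$-minor}, Mem. Amer. Math. Soc. \textbf{208} (2010), no.~981; arXiv:0902.0837.

\bibitem{NvdP} K.~Nomoto and J.~van der Pol, \emph{Tuza's conjecture for binary geometries}, arXiv:2112.06385.

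\bibitem{PLK} N.~Prakash, V.~Lalitha, and P.~V. Kumar, \emph{Codes with locality for two erasures}, Proc. IEEE International Symposium on Information Theory, 2014.

\bibitem{Puleo} G.~J. Puleo, \emph{Tuza's conjecture for graphs with maximum average degree less than 7}, European J. Combin. \textbf{49} (2015), 134--152.

\bibitem{Seymour} P.~D. Seymour, \emph{Decomposition of regular matroids}, J. Combin. Theory Ser. B \textbf{28} (1980), 305--359.

\bibitem{Tuza1981} Zs.~Tuza, \emph{Conjecture}, in Finite and Infinite Sets, Proc. Colloq. Math. Soc. J\'anos Bolyai, Eger, 1981.

\bibitem{Tuza1990} Zs.~Tuza, \emph{A conjecture on triangles of graphs}, Graphs Combin. \textbf{6} (1990), 373--380.

\bibitem{Vuong} N.~M. Vuong, \emph{A third of the way from 3 to 2: An improved upper bound for Tuza's conjecture}, arXiv:2612.12882.

\bibitem{Wagner} K.~Wagner, \emph{\"Uber eine Eigenschaft der ebenen Komplexe}, Math. Ann. \textbf{114} (1937), 570--590.

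\bibitem{Wang} S.~Wang, \emph{A bound below 2.8 for Tuza's conjecture}, arXiv:2609.13831.

\bibitem{Yi} L.~Yi, \emph{An improved upper bound for Tuza's conjecture via 2-colorable triangle families}, arXiv:2608.23010.

\end{thebibliography}

\end{document}
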